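\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\LV}{\mathscr L}
\newcommand{\HV}{\mathscr H}
\newcommand{\PV}{\mathscr P}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HMO}{\mathrm{HMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large The BMO Dirichlet problem for the Schr\"odinger equation\\ with a sign-changing potential}
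\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d,\mu,\E)$ be a $Q$-doubling Dirichlet space whose generator $\mathcal L$ has a Gaussian heat kernel upper bound. Let $\LV=\mathcal L+V$, where $V$ is real, locally integrable and strongly subcritical with form bound $\alpha<1$. We prove that the solutions of $\partial_t^2u=\LV u$ on $X\times\R_+$ for which $t|\nabla u|^2\dd\mu\dd t$ is a Carleson measure are exactly the Poisson integrals of the functions in a BMO space attached to $\LV$, provided that
$$Q\le4\qquad\text{or}\qquad\alpha<\frac{4(Q-3)}{(Q-2)^2}.$$
The constant is sharp for every $Q>4$. For an individual potential, with any $\alpha<1$, the characterization holds if and only if the Poisson integral of the constant $1$ satisfies the Carleson condition. Neither a Poincar\'e inequality nor a reverse H\"older condition is assumed.

\medskip\noindent
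\emph{2020 Mathematics Subject Classification.} 35J10, 35J25, 42B35, 43A85.

\noindent\emph{Key words and phrases.} Schr\"odinger equation, subcritical potential, BMO, Carleson measure.
\end{abstract}

\section{Introduction and main results}

By the theorems of Fefferman and Stein \cite{FS} and of Fabes, Johnson and Neri \cite{FJN}, a harmonic function $u$ on $\R^{n+1}_+$ is the Poisson integral of a BMO function exactly when $t|\nabla u|^2\dd x\dd t$ is a Carleson measure. Duong, Yan and Zhang \cite{DYZ} proved the analogue for $-\Delta+V$, with $V\ge0$ in the reverse H\"older class $RH_q$, $q\ge n$, and with traces in the BMO space of \cite{DGMTZ}. Jiang and Li \cite[Theorem 1.1]{JL} obtained it on $Q$-doubling Dirichlet spaces with an $L^2$-Poincar\'e inequality, for $0\le V\in RH_q\cap A_\infty$ and $q\ge(Q+1)/2$, $Q>1$. Li, Li and Wu \cite{LLW} then reached $q>\max\{1,Q/2\}$, assuming also reverse doubling with an exponent larger than one. These results rest on pointwise kernel bounds for the Schr\"odinger operator and on local boundedness of solutions. For divergence form block systems on $\R^{n+1}_+$, without potential, Auscher and Egert \cite{AE} solved the BMO Dirichlet problem with no such regularity. Their sufficient condition is that the upper endpoint of the $L^p$ range of the resolvents exceeds $n$, which is automatic for $n\le4$.

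In this paper the potential may have either sign, so that solutions can be locally unbounded and Gaussian bounds for the Schr\"odinger operator can fail. We determine exactly which strongly subcritical potentials admit the characterization, and we find the optimal form bound that guarantees it. The Poincar\'e inequality is replaced by a weaker assumption.

We first describe the setting. Let $X$ be a connected, locally compact, separable metrizable space with more than one point, and $\mu$ a Radon measure of full support. Let $\E$ be a strongly local regular Dirichlet form with domain $\D\subset L^2(X)$, non-negative generator $\mathcal L$ and carr\'e du champ $\langle\nabla_xf,\nabla_xg\rangle$; see \cite{FOT,St}. We require the intrinsic distance $d$ to be a complete metric inducing the topology, and call $(X,d,\mu,\E)$ a \emph{complete Dirichlet metric space}. We assume that
$$\mu(B(x,R))\le C(R/r)^Q\mu(B(x,r))<\infty,\qquad 0<r\le R,\leqno(D)$$
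and that $e^{-t\mathcal L}$ has a kernel with
$$h_t(x,y)\le\frac{C}{\mu(B(x,\sqrt t))}\,e^{-c\,d(x,y)^2/t}.\leqno(UE)$$
For a ball $B=B(x_B,r_B)$ we write
$$f_B=\fint_Bf\dd\mu,\qquad A_B(f)=\Big(\fint_B|f|^2\dd\mu\Big)^{1/2},\qquad\widehat B=B\times(0,r_B).$$
Under $(D)$, the bound $(UE)$ is a consequence of the Poincar\'e inequality
$$A_B(g-g_B)\le Cr_BA_B(\nabla_xg),\qquad g\in W^{1,2}(B);\leqno(P_2)$$
see \cite{St}. The converse fails, for example on the connected sum of two copies of $\R^n$, $n\ge3$; see \cite{CD}.

All functions are real. A potential $V=V_+-V_-\in L^1_\loc(X)$ is \emph{strongly subcritical with form bound} $\alpha\in[0,1)$ if, for some $\beta\in[0,1)$,
\begin{equation}\label{sub}
\int_XV_-g^2\dd\mu\le\alpha\,\E(g,g)+\beta\int_XV_+g^2\dd\mu,\qquad g\in\D
\end{equation}
(cf.\ \cite{DS,AO}). Every non-negative $V\in L^1_\loc(X)$ qualifies, with $\alpha=0$. We let $\LV=\mathcal L+V$ be the form sum, $\HV_s=e^{-s\LV}$ and $\PV_t=e^{-t\sqrt\LV}$. These semigroups preserve positivity. Hence $\PV_tf$ is defined for $f\ge0$ by monotone convergence, and $\PV_tf=\PV_tf_+-\PV_tf_-$ whenever $\PV_t|f|<\infty$ a.e.

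Let $\Omega\subset X$ be open and let $I$ be an open interval. For $F\in L^2_\loc(\Omega)$, the equation $\LV g=F$ in $\Omega$ means that $g\in W^{1,2}_\loc(\Omega)$, $Vg\in L^1_\loc(\Omega)$ and
\begin{equation}\label{weak}
\fa(g,\varphi):=\int\big(\langle\nabla_xg,\nabla_x\varphi\rangle+Vg\varphi\big)\dd\mu=\int F\varphi\dd\mu,\qquad\varphi\in\D\cap C_c(\Omega).
\end{equation}
Similarly, $u\in W^{1,2}_\loc(\Omega\times I)$ is \emph{$\LV_+$-harmonic} if $Vu\in L^1_\loc$ and $\partial_t^2u=\LV u$ holds weakly against all products $\varphi(x)\psi(t)$, with $\varphi$ as above and $\psi\in C_c^\infty(I)$. With $\nabla=(\nabla_x,\partial_t)$, put
$$\CC(u,B)=\Big(\int_0^{r_B}\fint_B|t\nabla u|^2\dd\mu\frac{\dd t}t\Big)^{1/2},\qquad\|u\|_{\HMO_\LV}=\sup_B\CC(u,B).$$
As in \cite{JL}, $\HMO_\LV$ consists of the $\LV_+$-harmonic functions on $X\times\R_+$ for which this supremum is finite. We write $u(t)=u(\cdot,t)$, and say that $u$ has \emph{trace} $f$ on $\Omega$ if $u(t)\to f$ in $L^2_\loc(\Omega)$ as $t\to0$.

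For a general potential the boundary space cannot be defined through a critical radius. We use instead the local $K$-functional
$$K(f,B)=\inf_g\big\{A_B(f-g)+r_BA_B(\nabla_xg)+r_B^2A_B(\LV g)\big\},$$
where $g\in W^{1,2}(B)$ and $\LV g\in L^2(B)$. The space $\BMO_\LV$ consists of all $f\in L^2_\loc(X)$ with
$$\|f\|_{\BMO_\LV}=\sup_BK(f,B)<\infty.$$
It contains $L^\infty(X)$, as the choice $g=0$ shows. When $(P_2)$ holds, it is BMO with a condition on the means (Lemma \ref{explicit}):
\begin{equation}\label{means}
\|f\|_{\BMO_\LV}\sim\|f\|_{\BMO}+\sup_B\gamma(B)|f_B|,\qquad\gamma(B):=K(1,B).
\end{equation}

Our first result involves the number
$$\alpha_Q=1\quad\text{if }Q\le4,\qquad\qquad\alpha_Q=\frac{4(Q-3)}{(Q-2)^2}\quad\text{if }Q>4.$$

\begin{theorem}\label{main}
Let $(X,d,\mu,\E)$ be a complete Dirichlet metric space with $(D)$ and $(UE)$, and let $V\in L^1_\loc(X)$ be strongly subcritical with form bound $\alpha<\alpha_Q$.

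{\rm(i)} Every $u\in\HMO_\LV$ has a trace $f\in\BMO_\LV$. One has $u=\PV_tf$ and
$$\|f\|_{\BMO_\LV}\le C\|u\|_{\HMO_\LV}.$$

{\rm(ii)} If $f\in\BMO_\LV$, then $\PV_t|f|<\infty$ a.e., the function $u=\PV_tf$ belongs to $\HMO_\LV$ and has trace $f$, and
$$\|u\|_{\HMO_\LV}\le C\|f\|_{\BMO_\LV}.$$

For every $Q>4$ there are a space with $(D)$ and $(P_2)$, and a potential with form bound $\alpha_Q$, for which both {\rm(i)} and {\rm(ii)} fail. If $Q$ is an integer, the space can be taken to be $\R^Q$.
\end{theorem}

Beyond the threshold, the answer depends on the potential. It is decided by a single boundary function.

\begin{theorem}\label{criterion}
Let $X$ be as in Theorem \ref{main}, and let $V\in L^1_\loc(X)$ be strongly subcritical with any form bound $\alpha<1$. The following are equivalent.

{\rm(a)} Assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{main} hold.

{\rm(b)} $\PV_t1\in\HMO_\LV$.

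{\rm(c)} $\sup_BA_B(\PV_{r_B}1)<\infty$.

{\rm(d)} There are $\sigma\in(0,1)$ and $C>0$ such that, whenever $\LV h=0$ in a ball $B(x,R)$,
$$A_{B(x,r)}(h)\le C(R/r)^\sigma A_{B(x,R)}(h),\qquad0<r\le R.\leqno(G)$$
\end{theorem}

For reverse H\"older potentials we recover the space defined by Shen's critical function \cite{Sh}. The case $V\ge0$ of the next corollary contains \cite[Theorem 1.1]{JL} and the BMO theorem of \cite{LLW}.

\begin{corollary}\label{RH}
Assume $(D)$ and $(P_2)$. Let $V\not\equiv0$ be strongly subcritical with any form bound $\alpha<1$, and let $|V|\in RH_q\cap A_\infty$ with $q>\max\{1,Q/2\}$. Then {\rm(i)} and {\rm(ii)} hold. Moreover, with $\rho(x)=\sup\{r>0:r^2\fint_{B(x,r)}|V|\dd\mu\le1\}$,
\begin{equation}\label{rhonorm}
\|f\|_{\BMO_\LV}\sim\sup_{r_B<\rho(x_B)}\fint_B|f-f_B|\dd\mu+\sup_{r_B\ge\rho(x_B)}\fint_B|f|\dd\mu.
\end{equation}
\end{corollary}

\begin{corollary}\label{Hardy}
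Let $\LV=-\Delta+a|x|^{-2}$ on $\R^n$, where $n\ge3$, $a>-(n-2)^2/4$ and $a\ne0$. Then
$$\|f\|_{\BMO_\LV}\sim\|f\|_{\BMO}+\sup_{r>0}|f_{B(0,r)}|.$$
Assertions {\rm(i)} and {\rm(ii)} both hold if and only if $n\le4$ or $a>3-n$.
\end{corollary}

Section 2 contains local estimates for solutions and basic properties of $\BMO_\LV$. In Section 3 we study the semigroups and deduce $(G)$ from (c). Section 4 gives the trace theorem and a decay estimate at the boundary. In Section 5 we construct the solution, prove the results above, and give the counterexamples.

Constants $C,c>0$ may change at each occurrence. They depend only on the constants in the hypotheses in force and on parameters already fixed.

\section{Preliminaries and auxiliary tools}

From now on $(D)$, $(UE)$ and \eqref{sub} are assumed. Closed balls are compact, and Lipschitz functions $\eta$ lie in $W^{1,2}_\loc$ with $|\nabla_x\eta|\le\operatorname{Lip}\eta$; see \cite{St,KZ}. A \emph{cut-off} is a compactly supported Lipschitz function with values in $[0,1]$. The hypotheses are unchanged if $(\E,V,d,t)$ is replaced by $(r^2\E,r^2V,d/r,t/r)$, or if $\mu$ and $\E$ are multiplied by the same constant. We may therefore \emph{normalize} a given ball so that $r_B=\mu(B)=1$. We put $T_Ma=\max\{-M,\min\{a,M\}\}$.

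\subsection{The form and the Sobolev inequality}

Let $\VV=\D\cap L^2(V_+\dd\mu)$ and $\fa(g)=\fa(g,g)$. By \eqref{sub},
\begin{equation}\label{coercive}
\fa(g)\sim\int_X\big(|\nabla_xg|^2+|V|g^2\big)\dd\mu,\qquad g\in\VV.
\end{equation}
Thus $\VV$ is a Hilbert space with $\|g\|_\VV^2=\fa(g)+\|g\|_2^2$, and $\LV$ is the operator of the closed form $\fa$. As $\fa(|g|)=\fa(g)$, the semigroup $\HV_s$ preserves positivity. So does $\PV_t$, by the subordination formula
\begin{equation}\label{subord}
\PV_t=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-t^2/4s}\HV_s\dd s.
\end{equation}
We denote by $\VV_c(\Omega)$ the elements of $\VV$ with compact support in $\Omega$. We write $g\in\VV_\loc(\Omega)$ if $\eta g\in\VV$ for all cut-offs $\eta$ supported in $\Omega$.

\begin{lemma}\label{sobolev}
Let $\kappa>1$ and $Q/\kappa>Q-2$. For all balls $B$ and $g\in\D$,
\begin{equation}\label{Sob}
\Big(\fint_B|g|^{2\kappa}\dd\mu\Big)^{1/\kappa}\le\frac C{\mu(B)}\int_X\big(g^2+r_B^2|\nabla_xg|^2\big)\dd\mu.
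\end{equation}
There is $\delta_0>0$ such that $\|g\|_2\le Cr_B\|\nabla_xg\|_2$ if $g$ is supported in $B$ and $r_B\le\delta_0\operatorname{diam}X$.
\end{lemma}

\begin{proof}
Normalize $B$. For $s\le1$, $(UE)$ and $(D)$ give $\|e^{-s\mathcal L}\phi\|_{L^\infty(B)}\le Cs^{-Q/4}\|\phi\|_2$. Hence $\|e^{-s\mathcal L}\phi\|_{L^{2\kappa}(B)}\le Cs^{-b}\|\phi\|_2$, where $b=Q(1-1/\kappa)/4<1/2$. Now \eqref{Sob} follows from
$$g=e^{-\mathcal L}g+\int_0^1e^{-s\mathcal L/2}\mathcal Le^{-s\mathcal L/2}g\dd s,\qquad\|\mathcal Le^{-s\mathcal L/2}g\|_2\le Cs^{-1/2}\|\nabla_xg\|_2.$$
If $g$ is supported in $B$, H\"older's inequality and \eqref{Sob} on $\Lambda B$ give
$$\|g\|_2^2\le C\Big(\frac{\mu(B)}{\mu(\Lambda B)}\Big)^{1-1/\kappa}\big(\|g\|_2^2+\Lambda^2r_B^2\|\nabla_xg\|_2^2\big).$$
A connected doubling space is reverse doubling: $\mu(B)\le C\Lambda^{-c}\mu(\Lambda B)$ if $\Lambda\ge1$ and $\Lambda r_B\le\operatorname{diam}X$. For a large fixed $\Lambda$ the first term on the right is absorbed.
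\end{proof}

Below, $\kappa$ always denotes a fixed exponent as in this lemma.

\subsection{Local estimates for the Schr\"odinger equation}

The truncation in the next proof is in the spirit of Brezis and Browder \cite{BB}.

\begin{lemma}\label{cacc}
Let $\LV g=F$ in $\Omega$. Then $g\in\VV_\loc(\Omega)$, and \eqref{weak} holds for all $\varphi\in\VV_c(\Omega)$. For every cut-off $\eta$ supported in $\Omega$,
\begin{gather}
\fa(\eta g)=\int\big(\eta^2gF+|\nabla_x\eta|^2g^2\big)\dd\mu,\label{identity}\\
\int\eta^2\big(|\nabla_xg|^2+|V|g^2\big)\dd\mu\le C\int\big(\eta^2|gF|+|\nabla_x\eta|^2g^2\big)\dd\mu.\label{Cacc}
\end{gather}
In particular, the relation $\LV g=F$ is preserved under limits of $g$ and $F$ in $L^2_\loc(\Omega)$. If $2B\subset\Omega$, then
\begin{equation}\label{local}
\Big(\fint_B|g|^{2\kappa}\dd\mu\Big)^{1/2\kappa}+r_BA_B(\nabla_xg)+r_BA_B(|V|^{1/2}g)\le C\big(A_{2B}(g)+r_B^2A_{2B}(F)\big).
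\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in\D$ be bounded, with compact support in $\Omega$. Approximate it in $\D$ by continuous functions, truncate them, and multiply by a fixed cut-off. A subsequence converges to $\varphi$ weakly in $\D$ and boundedly a.e. So \eqref{weak} holds for $\varphi$.

Take $\varphi=\eta^2T_Mg$ and put $g_M=(gT_Mg)^{1/2}$. We find that $\int V(\eta g_M)^2\dd\mu$ is bounded in $M$. So is $\E(\eta g_M,\eta g_M)$, because $g_M$ is a $1$-Lipschitz function of $g$. All the integrals being finite, \eqref{sub} gives
$$(1-\beta)\int V_+(\eta g_M)^2\dd\mu\le\int V(\eta g_M)^2\dd\mu+\alpha\,\E(\eta g_M,\eta g_M).$$
Letting $M\to\infty$, we obtain $\eta g\in\VV$. Truncation now extends \eqref{weak} to $\VV_c(\Omega)$. The choice $\varphi=\eta^2g$ gives \eqref{identity}. The other assertions follow from \eqref{coercive} and \eqref{Sob}.
\end{proof}

For a function $u$ on $\Omega\times I$ and $\psi\in C_c^\infty(I)$, put $u_\psi=\int u(t)\psi(t)\dd t$.

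\begin{lemma}\label{interior}
A function $u\in L^2_\loc(\Omega\times I)$ is $\LV_+$-harmonic if and only if
\begin{equation}\label{averaged}
\LV u_\psi=u_{\psi''}\ \text{ in }\Omega,\qquad\psi\in C_c^\infty(I).
\end{equation}
In that case $u\in C^\infty(I;\VV_\loc(\Omega))$, $\LV u(t)=\partial_t^2u(t)$, and all $\partial_t^ku$ are $\LV_+$-harmonic. If $\lambda>1$, $\tau>0$, $J=(t-\tau r_B,t+\tau r_B)$ and $\lambda B\times J\subset\Omega\times I$, then
\begin{equation}\label{int}
r_B^kA_B(\partial_t^ku(t))+r_BA_B(\nabla_xu(t))\le C_{k,\lambda,\tau}\Big(\fint_J\fint_{\lambda B}u^2\dd\mu\dd s\Big)^{1/2},\qquad k\ge0.
\end{equation}
Consequently an $L^2_\loc$ limit of $\LV_+$-harmonic functions $u_j$ is $\LV_+$-harmonic, and $u_j(t)$ and $\nabla u_j(t)$ converge in $L^2_\loc(\Omega)$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
Harmonicity gives \eqref{averaged} after an integration by parts in $t$. Conversely, assume \eqref{averaged}, and let $u^\delta$ be a mollification of $u$ in $t$. Each $v=\partial_t^ku^\delta$ satisfies $\LV v(t)=\partial_t^2v(t)$. By \eqref{Cacc}, $v$ is smooth with values in $\VV_\loc(\Omega)$. For a product of cut-offs $\zeta=\eta(x)\chi(t)$, integration of \eqref{identity} in $t$ yields
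$$\iint|\partial_t(\zeta v)|^2\dd\mu\dd t+\int\fa(\zeta v)\dd t=\iint|\nabla\zeta|^2v^2\dd\mu\dd t.$$
On nested cylinders, this bounds the $L^2$ norm of each $t$-derivative of $u^\delta$ by that of $u^\delta$. The Sobolev embedding in the variable $t$ and \eqref{Cacc} then give \eqref{int} for $u^\delta$. The same bounds for $u^\delta-u^{\delta'}$ show that $u^\delta\to u$ in $C^\infty(I;\VV_\loc(\Omega))$. All the assertions follow.
\end{proof}

Under $(P_2)$, Lipschitz functions are dense in $\D$; see \cite{KZ}. The two proofs above then show that testing against compactly supported Lipschitz functions, as in \cite{JL}, defines the same solutions.

As in \cite{DYZ,JL}, we shall use odd reflection. No energy bound near $t=0$ is needed for it.

\begin{lemma}\label{reflect}
If $w$ is $\LV_+$-harmonic in $\Omega\times(0,R)$ and has trace zero on $\Omega$, then its odd extension is $\LV_+$-harmonic in $\Omega\times(-R,R)$.
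\end{lemma}

\begin{proof}
It suffices to check \eqref{averaged} for odd $\psi$, with the integrals taken over $(0,R)$. Let $\psi_\epsilon(t)=\psi(t)\chi(t/\epsilon)$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Since $\psi(0)=0$, we have $|\psi_\epsilon''-\psi''|\le C\epsilon^{-1}\one_{(0,2\epsilon)}$ on $(0,R)$. Hence $w_{\psi_\epsilon}\to w_\psi$ and $w_{\psi_\epsilon''}\to w_{\psi''}$ in $L^2_\loc(\Omega)$. Lemma \ref{cacc} allows us to pass to the limit.
\end{proof}

The number $\alpha_Q$ enters only through the next lemma. It is a local form of the known $L^p$ theory of form-bounded potentials; see \cite{LSV,AO}.

\begin{lemma}\label{moser}
Let $0\le\alpha'<\alpha_Q$. There are $\sigma\in(0,1)$ and $C>0$ such that the inequality in $(G)$ holds on every ball $B=B(x,R)$ for which
\begin{equation}\label{localform}
-\int Vg^2\dd\mu\le\alpha'\E(g,g)+R^{-2}\|g\|_2^2,\qquad g\in\VV_c(B).
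\end{equation}
\end{lemma}

\begin{proof}
The function $c_p=4(p-1)/p^2$ decreases on $[2,\infty)$ and equals $\alpha_Q$ at $p=\max\{2,Q-2\}$. Choose $p_0>\max\{2,Q-2\}$ with $c_{p_0}>\alpha'$, and then $\kappa>1$ with $Q-2<Q/\kappa<p_0$.

Let $\LV h=0$ in $B$ and $2\le p\le p_0$. Put $w=h|T_Mh|^{p/2-1}$ and $z=h|T_Mh|^{p-2}$. Considering $\{|h|<M\}$ and $\{|h|\ge M\}$ separately, we see that
$$\langle\nabla_xh,\nabla_xz\rangle\ge c_p|\nabla_xw|^2,\qquad|z||\nabla_xh|\le|w||\nabla_xw|,\qquad hz=w^2.$$
Testing the equation with $\eta^2z$ and using \eqref{localform}, we get
$$c_p\int\eta^2|\nabla_xw|^2\dd\mu\le2\int\eta|w||\nabla_xw||\nabla_x\eta|\dd\mu+\alpha'\E(\eta w,\eta w)+R^{-2}\|\eta w\|_2^2.$$
As $c_p>\alpha'$, it follows that $\E(\eta w,\eta w)\le C\int(|\nabla_x\eta|^2+R^{-2}\eta^2)w^2\dd\mu$. Apply \eqref{Sob} and let $M\to\infty$. For $1/2\le a<b\le1$ we obtain
$$\Big(\fint_{aB}|h|^{p\kappa}\dd\mu\Big)^{1/p\kappa}\le C_{a,b}\Big(\fint_{bB}|h|^p\dd\mu\Big)^{1/p}.$$
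Finitely many such steps give $(\fint_{\frac12B}|h|^{p_0\kappa}\dd\mu)^{1/p_0\kappa}\le CA_B(h)$. H\"older's inequality and $(D)$ yield the claim, with $\sigma=Q/(p_0\kappa)<1$.
\end{proof}

\subsection{The space $\BMO_\LV$}

\begin{lemma}\label{explicit}
For every ball, $\gamma(B)\le\min\{1,C(r_B^2\fint_B|V|\dd\mu)^{1/2}\}$. If $(P_2)$ holds, then so does \eqref{means}.
\end{lemma}

\begin{proof}
The choice $g=0$ gives $\gamma(B)\le1$. Normalize $B$. By \eqref{coercive}, the functional $\varphi\mapsto\int_BV\varphi\dd\mu$ is represented in $\VV$ by some $w$ with $\|w\|_\VV^2\le C\int_B|V|\dd\mu$. Then $\LV(1-w)=w$ in $B$, and $g=1-w$ gives the second bound.

Since $K(\cdot,B)$ is a seminorm dominated by $A_B$,
$$\big|K(f,B)-\gamma(B)|f_B|\big|\le A_B(f-f_B).$$
Also, $(P_2)$ implies $A_B(f-f_B)\le CK(f,B)$. Finally, $\sup_BA_B(f-f_B)\sim\|f\|_\BMO$ by the John--Nirenberg inequality.
\end{proof}

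Without $(P_2)$ we have no bound for the growth of $f\in\BMO_\LV$ at infinity. The next lemma lets us reduce to bounded functions instead.

\begin{lemma}\label{lattice}
If $\Phi:\R\to\R$ is $1$-Lipschitz and $\Phi(0)=0$, then $K(\Phi(f),B)\le CK(f,B)$.
\end{lemma}

\begin{proof}
Normalize $B$, and let $A_B(f-g)+A_B(\nabla_xg)+A_B(\LV g)<m$. We claim that
\begin{equation}\label{functional}
\Big|\int V\Phi(g)\varphi\dd\mu\Big|\le Cm\|\varphi\|_\VV,\qquad\varphi\in\VV_c(B).
\end{equation}
We may assume that $\varphi\ge0$ and $\|\varphi\|_\VV=m$. The function $H(a,b)=\min\{|a|,|b|\}\Phi(a)/a$, with $H(0,b)=0$, is $2$-Lipschitz in $a$ and $1$-Lipschitz in $b$. So $\zeta=H(g,\varphi)$ lies in $\VV_c(B)$, with $|\zeta|\le\varphi$ and $|\nabla_x\zeta|\le2|\nabla_xg|+|\nabla_x\varphi|$. Hence
$$\Big|\int Vg\zeta\dd\mu\Big|=\Big|\int\big(\zeta\LV g-\langle\nabla_xg,\nabla_x\zeta\rangle\big)\dd\mu\Big|\le Cm^2.$$
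Moreover, $|\Phi(g)\varphi-g\zeta|=|\Phi(g)|(\varphi-|g|)_+\le\varphi^2$, and $\int|V|\varphi^2\dd\mu\le Cm^2$. This proves \eqref{functional}.

It follows that $\fa(\Phi(g),\cdot)$ has norm at most $Cm$ on $\VV_c(B)$. Represent it by $w\in\VV$ with $\|w\|_\VV\le Cm$. Then $\LV(\Phi(g)-w)=w$ in $B$, and the function $\Phi(g)-w$ shows that $K(\Phi(f),B)\le Cm$.
\end{proof}

\section{Heat semigroup and Poisson semigroup}

\subsection{Basic estimates}

If $\phi\in L^2(X)$ is supported at distance at least $\ell$ from a set $E$, then
\begin{equation}\label{DG}
\|\HV_s\phi\|_{L^2(E)}+s\|\LV\HV_s\phi\|_{L^2(E)}\le Ce^{-c\ell^2/s}\|\phi\|_2.
\end{equation}
We recall why, following Davies \cite{Da}. Let $v(s)=\HV_s\phi$. Identity \eqref{identity} holds for $g=v(s)$ and $\eta=e^\xi$, with $\xi$ bounded and Lipschitz. Since $\fa\ge0$, it gives $\frac{\mathrm d}{\mathrm ds}\|e^\xi v\|_2^2\le2(\operatorname{Lip}\xi)^2\|e^\xi v\|_2^2$. Optimizing in $\xi$ gives $\|v(s)\|_{L^2(E)}\le e^{-\ell^2/4s}\|\phi\|_2$. The bound for $v'(s)$ follows from Taylor's formula with step $se^{-\ell^2/16s}$, since $\|v''(s)\|_2\le Cs^{-2}\|\phi\|_2$.

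The semigroup need not be bounded on $L^1(X)$. As a substitute for the $L^1$ norm we use
$$N_r(\phi)=\int_XA_{B(x,r)}(\phi)\dd\mu(x).$$
By Fubini's theorem and $(D)$, $\int_X\fint_{B(x,r)}|\phi|\dd\mu\dd\mu(x)\sim\|\phi\|_1$. Therefore
\begin{equation}\label{pairing}
\int_X|F\phi|\dd\mu\le CN_r(\phi)\sup_{y\in X}A_{B(y,r)}(F).
\end{equation}

\begin{lemma}\label{step}
For $\phi\in L^2(X)$ and $r^2\le s\le2r^2$,
$$N_{2r}(\HV_{3r^2}\phi)\le N_r(\phi)+C\|\HV_s\phi\|_1.$$
\end{lemma}

\begin{proof}
We first show that, for such $s$,
\begin{equation}\label{smoothing}
\int_X\Big(\fint_{B(x,2r)}|\HV_s\phi|^{2\kappa}\dd\mu\Big)^{1/2\kappa}\dd\mu(x)\le CN_r(\phi).
\end{equation}
Cover $X$ by balls $B_i=B(y_i,r/2)$ of bounded overlap. Write $\phi=\sum\phi_i$, where the $\phi_i$ are restrictions of $\phi$ to disjoint subsets of the $B_i$. By \eqref{local} and \eqref{DG}, the integrand for $\phi_i$ is at most
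$$Ce^{-c\,d(x,y_i)^2/r^2}\mu(B(x,r))^{-1/2}\|\phi_i\|_2.$$
Its integral is at most $C\mu(B_i)^{1/2}\|\phi_i\|_2\le C\int_{B_i}A_{B(y,r)}(\phi)\dd\mu(y)$. Summing over $i$ gives \eqref{smoothing}.

Since $3r^2-s\in[r^2,2r^2]$, \eqref{smoothing} implies $N_{2r}(\HV_{3r^2}\phi)\le CN_r(\HV_s\phi)$. An $L^2$ average is at most $\epsilon$ times the $L^{2\kappa}$ average plus $C_\epsilon$ times the $L^1$ average. A second use of \eqref{smoothing} thus gives $N_r(\HV_s\phi)\le C\epsilon N_r(\phi)+C_\epsilon\|\HV_s\phi\|_1$. It remains to take $\epsilon$ small.
\end{proof}

For $F\in L^2(X)$, the function $\PV_tF$ is $\LV_+$-harmonic with trace $F$. The spectral theorem and \eqref{coercive} give
\begin{equation}\label{square}
\int_0^\infty\int_X|t\nabla\PV_tF|^2\dd\mu\frac{\dd t}t\le C\|F\|_2^2.
\end{equation}

\begin{lemma}\label{poisson}
Let $f\in L^2_\loc(X)$, and suppose that $\PV_t|f|\in L^2(\widehat B)$ for every ball $B$. Then $\PV_t|f|\in L^2_\loc(X)$ for every $t>0$, and $\PV_tf$ is $\LV_+$-harmonic with trace $f$.
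\end{lemma}

\begin{proof}
We may assume that $f\ge0$. Fix a ball $B$. The functions $v_k=\PV_t(f\one_{2^kB})$ increase to $u=\PV_tf$, and converge to it in $L^2(\widehat{B'})$ for every ball $B'$. By Lemma \ref{interior}, $u$ is $\LV_+$-harmonic and $v_k(t)\to u(t)$ in $L^2_\loc(X)$ for every $t$. For $k>j$, the odd extension of $v_k-v_j$ is $\LV_+$-harmonic in $2^jB\times\R$ by Lemma \ref{reflect}. Hence so is that of $u-v_j$. It is continuous in $t$ and odd, so $u-v_j$ has trace zero on $2^jB$.
\end{proof}

\subsection{The Poisson integral of the constant function}

Condition (c) gives the convergence of a sum over scales. We turn this into geometric decay by the argument of Datko's stability theorem \cite{Dat}.

\begin{proposition}\label{testing}
If $\sup_BA_B(\PV_{r_B}1)<\infty$, then $(G)$ holds.
\end{proposition}

\begin{proof}
Fix $x\in X$ and $r>0$. Write $B_s=B(x,s)$, $r_k=2^kr$ and $\tau_k=r_k^2-r^2$.

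\textbf{Step 1.} We show that, for some $\sigma_0\in(0,1)$,
\begin{equation}\label{heatgrowth}
A_{B_r}(\HV_{\tau_k}F)\le C2^{k\sigma_0}\sup_yA_{B(y,r_k)}(F),\qquad F\in L^2(X),\ k\ge0.
\end{equation}
Let $0\le\phi\in L^2(B_r)$ and $\phi_k=\HV_{\tau_k}\phi$, so that $\phi_{k+1}=\HV_{3r_k^2}\phi_k$. Put
$$a_k=2^{-k}N_{r_k}(\phi_k),\qquad b_k=2^{-k}\fint_{r_k^2}^{2r_k^2}\|\HV_s\phi_k\|_1\dd s.$$
Then $a_0\le C\mu(B_r)^{1/2}\|\phi\|_2$, and Lemma \ref{step} gives $a_{k+1}\le\frac12a_k+Cb_k$.

Let $k\ge j$ and $s\in[r_k^2,2r_k^2]$. Then $\HV_s\phi_k=\HV_{s'}\phi_j$ with $s'=s+r_k^2-r_j^2\in[r_k^2,3r_k^2]$. These intervals are disjoint for different $k$. On the $k$-th one, the density in \eqref{subord} for $t=r_j$ is at least $c2^{j-k}r_k^{-2}$. By positivity, symmetry, \eqref{pairing} and the hypothesis,
$$\sum_{k\ge j}b_k\le C2^{-j}\|\PV_{r_j}\phi_j\|_1=C2^{-j}\int_X\phi_j\,\PV_{r_j}1\dd\mu\le Ca_j.$$
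Together with the recursion, this gives $S_j:=\sum_{k\ge j}a_k\le C_1a_j$ for all $j$, where we may take $C_1>2$. Hence $S_{j+1}=S_j-a_j\le(1-1/C_1)S_j$. Define $\sigma_0$ by $2^{\sigma_0}=2(1-1/C_1)$. Then
$$N_{r_k}(\phi_k)=2^ka_k\le C2^{k\sigma_0}\mu(B_r)^{1/2}\|\phi\|_2.$$
Now \eqref{heatgrowth} follows from positivity, \eqref{pairing} and duality in $L^2(B_r)$.

\textbf{Step 2.} Let $\LV h=0$ in $B_R$, with $h\in L^2(B_R)$. By $(D)$ we may assume that $\Lambda=R/r\ge16$. Take a cut-off $\eta$ supported in $B_{R/2}$, with $\eta=1$ on $B_{R/4}$ and $|\nabla_x\eta|\le C/R$. Put $S=B_{R/2}\setminus B_{R/4}$. For $\phi\in L^2(B_r)$ and $v=\HV_s\phi$, the equation $\fa(h,\eta v)=0$ gives
$$\fa(\eta h,v)=\int_S\big(h\langle\nabla_x\eta,\nabla_xv\rangle-v\langle\nabla_x\eta,\nabla_xh\rangle\big)\dd\mu.$$
By \eqref{Cacc}, $R\|\nabla_xh\|_{L^2(S)}\le C\|h\|_{L^2(B_R)}$. Next apply \eqref{Cacc} to $v$, with a cut-off equal to $1$ on $S$ and to $0$ on $B_{R/8}$. In view of \eqref{DG}, this gives
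$$\|v\|_{L^2(S)}+R\|\nabla_xv\|_{L^2(S)}\le Ce^{-cR^2/s}\|\phi\|_2.$$
Since $\int(\eta h-\HV_\tau(\eta h))\phi\dd\mu=\int_0^\tau\fa(\eta h,\HV_s\phi)\dd s$, we conclude that
$$\|h-\HV_\tau(\eta h)\|_{L^2(B_r)}\le Ce^{-cR^2/\tau}\|h\|_{L^2(B_R)},\qquad0<\tau\le R^2.$$

Fix $\theta\in(0,1/2)$ with $\sigma:=\sigma_0+\theta Q/2<1$, and choose $k$ with $2^k\le\Lambda^{1-\theta}<2^{k+1}$. By $(D)$, $\sup_yA_{B(y,r_k)}(\eta h)\le C\Lambda^{\theta Q/2}A_{B_R}(h)$. Taking $\tau=\tau_k$ and using \eqref{heatgrowth}, we arrive at
$$A_{B_r}(h)\le C\big(\Lambda^{\sigma_0+\theta Q/2}+\Lambda^{Q/2}e^{-c\Lambda^{2\theta}}\big)A_{B_R}(h)\le C\Lambda^\sigma A_{B_R}(h),$$
which is $(G)$.
\end{proof}

\section{From HMO to BMO}

We begin with a local trace theorem, which does not require $(G)$. The Carleson condition contains no term with $V$. We recover that term from a Rellich identity, a device familiar from \cite{JK}.

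\begin{proposition}\label{trace}
Let $u$ be $\LV_+$-harmonic in $\widehat{4B}$, with $\CC(u,4B)<\infty$. Then $u(t)$ has a limit $f$ in $L^2(B)$ as $t\to0$, and
$$K(f,B)+\sup_{0<t\le r_B}A_B(u(t)-f)\le C\,\CC(u,4B).$$
\end{proposition}

\begin{proof}
Normalize $B$, and put $m=m(u)=(\int_0^3\int_{3B}t|\nabla u|^2\dd\mu\dd t)^{1/2}$. Fix $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$, and let
$$g=u_\psi,\qquad F=\LV g=-(\partial_tu)_{\psi'},\qquad w=u-g.$$
Then $\partial_t^2w=\LV w+F$. By the Cauchy--Schwarz inequality, for $0<t\le1$,
\begin{equation}\label{gbound}
\|\nabla_xg\|_{L^2(3B)}+\|F\|_{L^2(3B)}\le Cm,\qquad\|w(t)\|_{L^2(3B)}\le Cm(1+|\log t|)^{1/2}.
\end{equation}

\textbf{Step 1.} Let $\eta$ be a cut-off supported in $2B$, with $\eta=1$ on $B$ and $|\nabla_x\eta|\le C$. Define
$$Y(t)=\int\eta^2w^2\dd\mu,\qquad Z(t)=\int\eta^2\big(|\nabla_xw|^2+Vw^2-|\partial_tw|^2\big)\dd\mu,$$
and let $\Theta=\langle\nabla_xw,\nabla_x\eta^2\rangle+\eta^2F$. Testing the equation for $w$ with $\eta^2\partial_tw$ and with $\eta^2w$ gives
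$$Z'=-2\int\Theta\,\partial_tw\dd\mu,\qquad Y''=2Z+4\int\eta^2|\partial_tw|^2\dd\mu+2\int\Theta w\dd\mu.$$
By \eqref{gbound},
$$\int_0^1\int_{2B}t\big(\Theta^2+|\partial_tw|^2+w^2\big)\dd\mu\dd t\le Cm^2.$$
Estimate \eqref{int}, applied to $\partial_tu$, bounds $\partial_tu(1)$ and $\partial_t^2u(1)$ in $L^2(2B)$ by $Cm$. Since $\LV w(1)=\partial_t^2u(1)-F$, \eqref{Cacc} and \eqref{gbound} give
$$|Z(1)|+Y(1)+|Y'(1)|\le Cm^2.$$
We now use the elementary inequality $\int_0^1|y|\dd t\le|y(1)|+\int_0^1t|y'|\dd t$. For $y=Z$ it gives $\int_0^1|Z|\dd t\le Cm^2$. For $y=Y'$ it then gives $\int_0^1|Y'|\dd t\le Cm^2$. Therefore
\begin{equation}\label{supbound}
\sup_{0<t\le1}\|u(t)-u_\psi\|_{L^2(B)}\le Cm(u).
\end{equation}
This step used only the harmonicity of $u$ in $\widehat{3B}$.

\textbf{Step 2.} Apply \eqref{supbound} to $u^\tau(t)=u(t+\tau)-u(t)$, where $0<\tau<1/2$. The part of $m(u^\tau)^2$ with $t<\epsilon$ is at most $4\int_0^{\epsilon+\tau}\int_{3B}t|\nabla u|^2\dd\mu\dd t$. The remaining part tends to zero with $\tau$, by Lemma \ref{interior}. So $m(u^\tau)\to0$. Also $(u^\tau)_\psi\to0$ in $L^2(B)$. Thus $u:(0,1]\to L^2(B)$ is uniformly continuous, and has a limit $f$ at $0$. The required estimate follows from \eqref{gbound} and \eqref{supbound}.
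\end{proof}

The next estimate takes the place of pointwise bounds for the Poisson kernel. Its proof applies a Campanato iteration (cf.\ \cite{Gi}) to successive $t$-derivatives.

\begin{proposition}\label{decay}
Assume $(G)$. There is $\epsilon>0$ with the following property. If $\Lambda\ge16$ and $w$ is $\LV_+$-harmonic in $\widehat{\Lambda B}$ with trace zero on $\Lambda B$, then
$$\CC(w,B)+\sup_{0<t\le r_B}A_B(w(t))\le C\Lambda^{-\epsilon}\CC(w,\Lambda B).$$
In particular, an element of $\HMO_\LV$ with trace zero vanishes identically.
\end{proposition}

\begin{proof}
Write $R=\Lambda r_B$, $B_s=B(x_B,s)$ and $M=\CC(w,B_R)$, and assume that $M<\infty$. Proposition \ref{trace} gives $A_{B_{R/4}}(w(t))\le CM$ for $t\le R/4$. Extend $w$ oddly. By Lemma \ref{reflect} and \eqref{int},
\begin{equation}\label{derivatives}
A_{B_{R/8}}(\partial_t^jw(t))\le C_jMR^{-j},\qquad|t|\le R/8,\quad j\ge0.
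\end{equation}
Fix such a $t$ and a number $\lambda\in(\sigma,1)$. Put $v_k=\partial_t^{2k+1}w(t)$, so that $\LV v_k=v_{k+1}$. Fix an integer $k_0\ge Q/4$. We claim that, for $0\le k\le k_0$,
\begin{equation}\label{claim}
\omega_k(s):=s^{\lambda+2k}A_{B_s}(v_k)\le CMR^{\lambda-1},\qquad0<s\le R/8.
\end{equation}

For $k=k_0$ this follows from \eqref{derivatives} and $(D)$. Suppose that it holds for $k+1$. Let $s\le R_1:=\min\{R/8,\delta_0\operatorname{diam}X\}$. By Lemma \ref{sobolev} and \eqref{coercive}, $\|z\|_2^2\le Cs^2\fa(z)$ on the closure of $\VV_c(B_s)$ in $\VV$. The Lax--Milgram lemma therefore provides $z$ with $\LV z=v_{k+1}$ in $B_s$ and $A_{B_s}(z)\le Cs^2A_{B_s}(v_{k+1})$. Applying $(G)$ to $v_k-z$ and $(D)$ to $z$, we find
$$\omega_k(\theta s)\le C\theta^{\lambda-\sigma}\omega_k(s)+C_\theta\,\omega_{k+1}(s),\qquad0<\theta<1.$$
Fix $\theta$ so that the first coefficient is at most $1/2$. For $\theta R_1\le s\le R/8$ we have $\mu(B_{R/8})\le C\mu(B_s)$, so \eqref{claim} holds there by \eqref{derivatives}. Iteration of the last display gives it for all smaller $s$. This proves the claim.

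Now integrate the case $k=0$ in $t$, using $w(0)=0$. We obtain
$$A_{B_s}(w(t))\le CM(s/R)^{1-\lambda},\qquad|t|\le s\le R/8.$$
Take $s=2r_B$ and apply \eqref{int} on $2B\times(t-r_B,t+r_B)$ for $0<t\le r_B$. This bounds $A_B(w(t))+r_BA_B(\nabla w(t))$ by $CM\Lambda^{\lambda-1}$, which proves the estimate with $\epsilon=1-\lambda$. The last assertion follows by letting $\Lambda\to\infty$.
\end{proof}

\section{From BMO to HMO}

\subsection{Construction of the solution}

We first solve the problem in a single box.

\begin{lemma}\label{box}
Let $f\in L^2(B)$ and $m>K(f,B)$. There is an $\LV_+$-harmonic function $u$ in $\widehat B$ with trace $f$ on $B$ and $\CC(u,B)\le Cm$.
\end{lemma}

\begin{proof}
Normalize $B$. Choose $g$ with $A_B(f-g)+A_B(\nabla_xg)+A_B(\LV g)<m$, and put $F=\one_B\LV g$. For $\lambda\ge0$, let $b(\cdot,\lambda)$ solve $-b''+\lambda b=1$ on $(0,1)$, with $b(0)=b'(1)=0$. Then
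$$0\le b\le t,\qquad0\le\lambda b\le1,\qquad\int_0^1(b'^2+\lambda b^2)\dd t=\int_0^1b\dd t\le1.$$
By the spectral theorem, $z(t)=-b(t,\LV)F$ satisfies $\partial_t^2z-\LV z=F$ and
$$\|z(t)\|_2\le tm,\qquad\int_0^1\big(\|\partial_tz\|_2^2+\fa(z)\big)\dd t\le m^2.$$
By \eqref{coercive} and \eqref{square}, the function $u=g+z+\PV_t((f-g)\one_B)$ has the required properties.
\end{proof}

\begin{proposition}\label{existence}
If $(G)$ holds, then so does assertion {\rm(ii)} of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $m>\|f\|_{\BMO_\LV}$. Fix a ball $B$, and put $B_k=2^kB$ for $k\ge4$.

\textbf{Step 1.} Suppose that $f$ is bounded. The function $w_k=\PV_t(|f|\one_{B_{k+1}\setminus B_k})$ has trace zero on $B_k$, and $\CC(w_k,B_k)\le C\|f\|_\infty$ by \eqref{square}. Proposition \ref{decay} gives $A_B(w_k(t))\le C2^{-k\epsilon}\|f\|_\infty$ for $t\le r_B$. Summing, we see that $\PV_t|f|\in L^2(\widehat B)$. As $B$ is arbitrary, Lemma \ref{poisson} shows that $\PV_tf$ is $\LV_+$-harmonic with trace $f$. It is the $L^2_\loc$ limit of $v_k=\PV_t(f\one_{B_k})$.

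Let $u_k$ be the solution given by Lemma \ref{box} on $B_k$. Both $u_{k+1}-u_k$ and $v_k-u_k$ have trace zero on $B_k$. Proposition \ref{decay} and \eqref{square} yield
\begin{align*}
\CC(v_k,B)&\le\CC(u_4,B)+\sum_{j=4}^{k-1}\CC(u_{j+1}-u_j,B)+\CC(v_k-u_k,B)\\
&\le Cm+Cm\sum_{j\ge4}2^{-j\epsilon}+C2^{-k\epsilon}(\|f\|_\infty+m).
\end{align*}
Let $k\to\infty$. By Lemma \ref{interior} and Fatou's lemma, $\CC(\PV_tf,B)\le Cm$.

\textbf{Step 2.} For general $f$, Lemma \ref{lattice} and Step 1 give
$$\|\PV_t(T_Mf)\|_{\HMO_\LV}+\|\PV_t|T_Mf|\|_{\HMO_\LV}\le Cm,$$
uniformly in $M$. By Proposition \ref{trace},
$$A_B(\PV_t|T_Mf|)\le A_B(f)+Cm,\qquad0<t\le r_B.$$
Monotone convergence gives $\PV_t|f|\in L^2(\widehat B)$ for every $B$. So $\PV_tf$ is $\LV_+$-harmonic with trace $f$, by Lemma \ref{poisson}. By dominated convergence, $\PV_t(T_Mf)\to\PV_tf$ in $L^2_\loc(X\times\R_+)$. Lemma \ref{interior} and Fatou's lemma then give $\|\PV_tf\|_{\HMO_\LV}\le Cm$.
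\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $1\in\BMO_\LV$, (a) implies (b). Assume (b). By Proposition \ref{trace}, $\PV_t1\in L^2(\widehat B)$ for all $B$, so its trace is $1$ by Lemma \ref{poisson}. Proposition \ref{trace} then gives $A_B(\PV_{r_B}1)\le1+C\|\PV_t1\|_{\HMO_\LV}$, which is (c). Proposition \ref{testing} shows that (c) implies (d).

Assume (d). Assertion (ii) is Proposition \ref{existence}. If $u\in\HMO_\LV$, Proposition \ref{trace} provides a trace $f$ with $\|f\|_{\BMO_\LV}\le C\|u\|_{\HMO_\LV}$. By (ii), $u-\PV_tf$ lies in $\HMO_\LV$ and has trace zero. It vanishes by Proposition \ref{decay}. This proves (i).
\end{proof}

For the counterexamples we note a consequence of \eqref{subord} and dominated convergence. If $\PV_1|f|<\infty$ a.e., then $t^{-1}\PV_t|f|\to0$ a.e.\ as $t\to\infty$. Hence
\begin{equation}\label{notpoisson}
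\text{a function }t\,h(x)\text{ with }h\not\equiv0\text{ is never a Poisson integral.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sub}, inequality \eqref{localform} holds on all balls with $\alpha'=\alpha$. If $\alpha<\alpha_Q$, Lemma \ref{moser} gives $(G)$, and Theorem \ref{criterion} gives (i) and (ii).

For sharpness, let $Q>4$. Take $X=[0,\infty)$ with $\mathrm d\mu=x^{Q-1}\dd x$ and $\E(g,g)=\int|g'|^2\dd\mu$. This space satisfies $(D)$. It satisfies $(P_2)$ because the density is increasing, which gives $\int_a^b|g-g(b)|^2\dd\mu\le(b-a)^2\int_a^b|g'|^2\dd\mu$. If $Q$ is an integer, we may take $X=\R^Q$ instead. Let
$$V=-(Q-3)|x|^{-2},\qquad h=|x|^{-1}.$$
By Hardy's inequality $\frac{(Q-2)^2}4\int|x|^{-2}g^2\dd\mu\le\E(g,g)$, the potential has form bound $\alpha_Q<1$.

As $Q>4$, we have $h\in\VV_\loc(X)$. A computation gives $\LV h=0$ away from the origin. Functions vanishing near the origin are dense in $\VV$, so $\LV h=0$ on $X$. Also $\fint_B|x|^{-j}\dd\mu\le Cr_B^{-j}$ for $j=2,4$ and all balls $B$. Thus $u=t\,h$ satisfies
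$$\CC(u,B)^2\le r_B^2\fint_B|x|^{-2}\dd\mu+r_B^4\fint_B|x|^{-4}\dd\mu\le C.$$
So $u\in\HMO_\LV$, and (i) fails by \eqref{notpoisson}. Moreover $A_{B(0,r)}(h)=c/r$, so $(G)$ fails. By Theorem \ref{criterion}, (ii) fails already for $f=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RH}]
The hypotheses on $|V|$ mean that, for some $p>1$ and all balls $B$,
$$\Big(\fint_B|V|^q\dd\mu\Big)^{1/q}\le C|V|_B,\qquad|V|_B\Big(\fint_B|V|^{-1/(p-1)}\dd\mu\Big)^{p-1}\le C.$$
Put $\Psi(B)=r_B^2|V|_B$ and $\delta=2-Q/q>0$. The first inequality and $(D)$ give $\Psi(B)\le C\Lambda^{-\delta}\Psi(\Lambda B)$ for $\Lambda\ge1$. Hence $\rho=\rho(x_B)$ is positive and finite, and
\begin{equation}\label{Psi}
\Psi(B)\le C(r_B/\rho)^\delta\ \text{ if }r_B\le\rho,\qquad\Psi(B)\ge c(r_B/\rho)^\delta\ \text{ if }r_B>\rho.
\end{equation}

By H\"older's inequality and \eqref{Sob} with $\kappa=q/(q-1)$,
$$\int|V|g^2\dd\mu\le C\Psi(B)\big(\E(g,g)+r_B^{-2}\|g\|_2^2\big),\qquad g\in\VV_c(B).$$
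So Lemma \ref{moser} applies, with $\alpha'=\alpha_Q/2$, to all balls with $r_B\le c_0\rho$, for a small fixed $c_0$.

For large balls, let $E=\{y\in B:|V(y)|<\tau|V|_B\}$. Chebyshev's inequality gives $\mu(E)\le C\tau^{1/(p-1)}\mu(B)$. Splitting $B$ into $E$ and $B\setminus E$ and using \eqref{local}, we get
$$A_B(g)\le C\big(\tau^c+(\tau\Psi(B))^{-1/2}\big)\big(A_{2B}(g)+r_B^2A_{2B}(\LV g)\big).$$
Choose $\tau$ small, and then $\Lambda_0>1$ large. By \eqref{Psi},
\begin{equation}\label{large}
A_B(g)\le\tfrac12\big(A_{2B}(g)+r_B^2A_{2B}(\LV g)\big)\qquad\text{if }r_B\ge\Lambda_0\rho.
\end{equation}
In particular, $A_B(h)\le A_{2B}(h)$ for such balls when $\LV h=0$ in $2B$. We use this for radii above $\Lambda_0\rho$, Lemma \ref{moser} for radii below $c_0\rho$, and $(D)$ in between. This gives $(G)$, and hence (i) and (ii).

Let $\|f\|_\rho$ be the right side of \eqref{rhonorm}. Clearly $\|f\|_\BMO\le2\|f\|_\rho$, and $\gamma(B)|f_B|\le\|f\|_\rho$ if $r_B\ge\rho$. If $r_B<\rho$, then Lemma \ref{explicit}, \eqref{Psi} and telescoping give
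$$\gamma(B)|f_B|\le C(r_B/\rho)^{\delta/2}\big(1+\log(\rho/r_B)\big)\|f\|_\rho\le C\|f\|_\rho.$$
Conversely, \eqref{large} and the inequality $1\le A_B(g)+CA_{2B}(1-g)$ show that $\gamma(2B)\ge c$ when $r_B\ge\Lambda_0\rho$. So, for $r_B\ge\rho$, \eqref{means} gives $\fint_B|f|\dd\mu\le C\fint_{2\Lambda_0B}|f|\dd\mu\le C\|f\|_{\BMO_\LV}$. In view of \eqref{means}, these bounds prove \eqref{rhonorm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hardy}]
Hardy's inequality gives the form bound $\alpha=4a_-/(n-2)^2$. This is less than $\alpha_n$ exactly when $n\le4$ or $a>3-n$, and then Theorem \ref{main} applies. Otherwise $a=-s(n-2-s)$ for some $s$ with $1\le s<(n-2)/2$. In that case $h=|x|^{-s}$ solves $\LV h=0$ on $\R^n$ and violates $(G)$.

By scaling, $\gamma(B(0,r))$ does not depend on $r$. It is positive, since otherwise Lemma \ref{cacc} would give $\LV1=0$ in $B(0,1)$. By \eqref{means},
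$$m:=\|f\|_\BMO+\sup_r|f_{B(0,r)}|\le C\|f\|_{\BMO_\LV}.$$
Conversely, $|f_B|\le Cm$ if $r_B\ge|x_B|/2$. If $r_B<|x_B|/2$, then $|f_B|\le Cm\log(|x_B|/r_B)$, while $\gamma(B)\le Cr_B/|x_B|$ by Lemma \ref{explicit}. In both cases $\gamma(B)|f_B|\le Cm$.
\end{proof}

\begin{remark}
Hypothesis $(UE)$ cannot simply be omitted, even for $V=0$. Let $S=[-1,0]^2$ and $X=S\cup[0,\infty)^2$, with Lebesgue measure and the closure of the Dirichlet integral on compactly supported Lipschitz functions. The intrinsic distance is the path distance, and $(D)$ holds with $Q=2$. The origin has zero capacity, so $\one_S\in\D$ has zero energy. Then $t\one_S\in\HMO_\LV$, and (i) fails by \eqref{notpoisson}.

Nor can strong subcriticality be weakened to $\LV\ge0$. On $\R^4$ the operator $\LV=-\Delta+|x|^2-4$ is non-negative, but $te^{-|x|^2/2}\in\HMO_\LV$. We do not determine for which critical operators the characterization survives.
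\end{remark}

\end{document}
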